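\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{{\rm ul}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Navier wall law \\ for random roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short proof of a theorem of Basson and G\'erard-Varet \cite{BG}: for
steady flow with small flux in a channel whose walls carry a stationary random
roughness of size $\eps$, a Navier slip condition on flat walls reproduces the
flow up to $o(\eps)$ in mean square. The argument rests on one weighted identity
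for the stream function and on the mean ergodic theorem. It needs no duality
argument, no regularity theory, and no decay of the boundary layer.
Well-posedness and the $O(\eps)$ estimate for the no-slip law are proved along
the way, and the walls need only be continuous.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Solid walls are seldom flat, and their asperities usually lie far below the
resolution of a computation. A \emph{wall law} moves the boundary to a nearby
smooth surface and imposes there a condition that accounts for the mean effect
of the roughness. The model problem is
\begin{equation}\label{NS}
\left\{
\begin{aligned}
& u\cdot\na u+\na p-\nu\Delta u=0,\quad \dv u=0 \quad\text{in }\Omega^\eps,\\
& u|_{\pa\Omega^\eps}=0,\qquad \int u_1\,dx_2=\phi ,
\end{aligned}
\right.
\end{equation}
where $\Omega^\eps$ is the flat channel $\Omega=\R\times(0,1)$ enlarged by two
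rough layers of size $\eps$, and $\nu,\phi>0$ are the viscosity and the flux. On
$\pa\Omega$ one may impose either the Dirichlet law, that is no slip, or the
Navier law, in which the slip is proportional to the shear.

For periodic roughness, the Navier law was derived by Achdou, Pironneau and
Valentin \cite{APV} and justified by J\"ager and Mikeli\'c \cite{JM}. Basson and
G\'erard-Varet \cite{BG} treated stationary random roughness. For small flux they
proved two results.
\begin{enumerate}
\item The Dirichlet law makes an error $O(\eps)$ in $L^2$.
\item The Navier law, with suitable slip lengths, makes an error $o(\eps)$ in
mean square.
\end{enumerate}
The second is their main theorem. Later work gives rates under decorrelation
assumptions \cite{GV}, non-random roughness \cite{GM}, and an almost sure
estimate together with slip at the rough wall \cite{DG}. Higaki, Lu and Zhuge
\cite{HLZ} obtain optimal rates in three-dimensional pipes with non-Lipschitz
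walls, by means of Green functions, large-scale regularity and functional
inequalities.

The proof in \cite{BG} has three long parts. The Dirichlet estimate comes from a
duality argument, which requires uniform $H^2$ bounds for the Stokes system. The
boundary layer and its derivatives are controlled at infinity through a double
layer potential. This control is then used to build an approximate solution,
with several correctors, that is accurate to $o(\eps)$ in the energy norm. The
papers \cite{GV,GM,DG} also pass through the behaviour of the boundary layer at
infinity.

\emph{Our purpose is to prove the same theorem without these three steps.} We
work with stream functions and use the parabola $m=(x_2+\eps)(1+\eps-x_2)$ as a
multiplier. For a compactly supported function $f$,
\begin{equation}\label{idea}
\int \na^2 f:\na^2(mf)=\int m|\na^2f|^2+2|\pa_1f|^2+4|\pa_2f|^2 .
\end{equation}
The $L^2$ norm of the velocity thus appears in an energy estimate. Since
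$m=O(\eps)$ near the walls, it follows that a solution in $\Omega$ which
vanishes beyond the rough layers satisfies
$\|\na f\|\le C\sqrt\eps\,\|\na^2f\|$, up to source terms (Lemma~\ref{gain}).
This gives the Dirichlet estimate at once. It also shows that for the Navier law
an accuracy $o(\sqrt\eps)$ in energy is enough, and that much follows from the
variational definition of the boundary layer. The oscillations of the layer are
then removed by a horizontal average over a length $\eps^{3/4}$.

Several ingredients are borrowed. The variational problem for the boundary layer
is that of \cite{BG}. Weighted identities for the bilaplacian are a classical
tool, see Mayboroda and Maz'ya \cite{MM}, and \eqref{idea} is an integrated
relative of Miranda's maximum principle \cite{Mi}. Exponential weights are
standard for flows in a strip, see for instance \cite{AZ}. Our uniqueness proof
is a weighted form of the growth argument of Ladyzhenskaya and Solonnikov
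\cite{LS}. To our knowledge, the use of \eqref{idea} and of horizontal averaging
to justify wall laws is new. No result of these papers is used below.

Section~\ref{sec:results} states the results. Section~\ref{sec:dir} contains the
deterministic estimates, Section~\ref{sec:bl} defines the slip lengths, and
Section~\ref{sec:nav} proves the Navier law.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the results}\label{sec:results}

\subsection{The rough channel}

Let $P$ be the space of continuous maps
$\omega=(\omega_l,\omega_u):\R\to(0,1)^2$, with the topology of locally uniform
convergence. Its Borel $\sigma$-algebra is generated by the evaluations. Let
$\pi$ be a probability measure on $P$ that is invariant under the shifts
$\tau_h\omega=\omega(\cdot+h)$. We do not assume ergodicity. The setting of
\cite{BG} is the case where $\pi$ is carried by $K$-Lipschitz maps. For
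$0<\eps\le 1/4$, let
\[
\Omega^\eps(\omega)=\bigl\{x\in\R^2:\
-\eps\,\omega_l(x_1/\eps)<x_2<1+\eps\,\omega_u(x_1/\eps)\bigr\}.
\]
Velocities are extended by zero, and integrals without a domain are over $\R^2$.
We denote by $B_2$ the space of fields $u\in H^1_{loc}(\R^2)$ that vanish outside
$\Omega^\eps(\omega)$ and satisfy
\[
\sup_{R\ge1}\frac1R\int_{|x_1|<R}|\na u|^2<\infty .
\]
A solution of \eqref{NS} is a divergence-free $u\in B_2$ with flux $\phi$ such
that $\nu\int\na u:\na z=\int u\otimes u:\na z$ for all divergence-free
$z\in C_c^\infty(\Omega^\eps)$. The letters $C$ and $c$ denote positive absolute
constants.

\subsection{Main results}

\subsubsection{Dirichlet wall law}

\begin{theorem}\label{th:wp}
There is an absolute constant $\lambda_0>0$ such that, for
$0<\phi\le\lambda_0\nu$, $0<\eps\le1/4$ and every $\omega\in P$, problem
\eqref{NS} has a unique solution $u^\eps(\omega,\cdot)\in B_2$. The map
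$\omega\mapsto u^\eps(\omega,\cdot)$ is measurable from $P$ to $H^1_{loc}(\R^2)$.
\end{theorem}

We assume $\phi\le\lambda_0\nu$ from now on. The Dirichlet law gives the
Poiseuille flow $u^0=6\phi\,x_2(1-x_2)\,e_1$ in $\Omega$, which we extend by zero.

\begin{theorem}\label{th:dir}
For all $\omega\in P$, $t\in\R$ and $j\in\{0,1\}$,
\[
\int_{t<x_1<t+1}\Bigl(\eps|\na(u^\eps-u^0)|^2+|u^\eps-u^0|^2\Bigr)dx
+\int_t^{t+1}|u^\eps(x_1,j)|^2dx_1\le C\phi^2\eps^2 .
\]
\end{theorem}

\subsubsection{Navier wall law}

In Section~\ref{sec:alpha} we define two random variables $\alpha_l,\alpha_u$
with values in $[0,1]$. They do not depend on $\eps$, $\phi$ or $\nu$. As in
\cite{BG}, let $v^\eps=(v_1^\eps(x_2),0)$ be the parallel flow that solves the
Navier--Stokes equations in $\Omega$ with flux $\phi$ and
\begin{equation}\label{navier}
v_1^\eps=\eps\alpha_l\,\pa_2v_1^\eps\ \text{ at }x_2=0,\qquad
v_1^\eps=-\eps\alpha_u\,\pa_2v_1^\eps\ \text{ at }x_2=1 .
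\end{equation}

\begin{theorem}\label{th:nav}
As $\eps\to0$,
\[
\sup_{R\ge1}\frac1R\,\E\int_{\Omega\cap\{|x_1|<R\}}|u^\eps-v^\eps|^2=o(\eps^2).
\]
\end{theorem}

In \cite{BG} the slip coefficients are $U^\infty_{l,1}/(6\phi)$ and
$U^\infty_{u,1}/(6\phi)$, where $U^\infty_{l}$, $U^\infty_{u}$ are the limits at
infinity of two boundary layer profiles $U_l$, $U_u$. Ours are the same.

\begin{proposition}\label{prop:same}
In the setting of \cite{BG},
$\E\int_0^1|U_l(y_1,y_2)-6\phi\alpha_le_1|^2dy_1\to0$ as $y_2\to+\infty$. The
same holds for $U_u$ and $\alpha_u$ as $y_2\to-\infty$.
\end{proposition}

Hence Theorem~\ref{th:nav} contains the main theorem of \cite{BG} (Theorem~5 in
the arXiv version). Proposition~\ref{prop:same} serves only for this comparison
and plays no part in the proof of Theorem~\ref{th:nav}. We add two remarks.
\begin{enumerate}
\item The variables $\alpha_l,\alpha_u$ are shift invariant, so they are
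constants when $\pi$ is ergodic.
\item The $H^1$ expansion of $u^\eps$ and the pointwise convergence of the
profiles, established in \cite{BG} on the way to the wall law, are bypassed and
not reproved here. Nor do we address the refinements of \cite{GV,DG,HLZ}.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dirichlet wall law}\label{sec:dir}

\subsection{Stream function}

Set $\lambda=\phi/\nu$ and $\na^\perp=(\pa_2,-\pa_1)$. A divergence-free
$u\in B_2$ with flux $\phi$ can be written $u=\phi\na^\perp\psi$, where
$\psi=\phi^{-1}\int_{-\infty}^{x_2}u_1\in H^2_{loc}(\R^2)$ equals $0$ below the
channel and $1$ above it. Likewise the test fields are the $\na^\perp\varphi$
with $\varphi\in C_c^\infty(\Omega^\eps)$. So \eqref{NS} becomes
\[
\int\na^2\psi:\na^2\varphi=\lambda\int Q(\na\psi):\na^2\varphi ,
\]
where $Q(p)$ is the symmetric matrix defined by
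\[
Q(p):\na^2\varphi=(p_2^2-p_1^2)\,\pa_1\pa_2\varphi
+p_1p_2\,(\pa_1^2\varphi-\pa_2^2\varphi).
\]
The stream function $\psi^0$ of $u^0$ equals $3x_2^2-2x_2^3$ in $\Omega$, $0$
below and $1$ above. Write $Q(\na\psi^0+p)=Q(\na\psi^0)+Ap+Q(p)$, where
$A=A(x_2)$ is linear in $p$ and bounded. If $\sigma$ depends only on $x_2$, then
\begin{equation}\label{shear}
\int Q(\na\sigma):\na^2\varphi=\int A\na\sigma:\na^2\varphi=0,
\end{equation}
because both integrands have the form $k(x_2)\pa_1\pa_2\varphi$. Moreover
$\int(6-12x_2)\pa_2^2\varphi=0$, so that
$\int\na^2\psi^0:\na^2\varphi=-\int G:\na^2\varphi$ with
\[
G=(6-12x_2)\,\one_{(-\eps,0)\cup(1,1+\eps)}(x_2)\;e_2\otimes e_2 .
\]
Our unknown is $\theta=\psi-\psi^0$. It vanishes outside $\Omega^\eps$, and it
must satisfy, for all $\varphi\in C_c^\infty(\Omega^\eps)$,
\begin{equation}\label{eq}
\int\na^2\theta:\na^2\varphi=\int\bigl(G+\lambda N(\theta)\bigr):\na^2\varphi,
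\qquad N(\theta)=A\na\theta+Q(\na\theta).
\end{equation}

\subsection{A weighted identity}

For $0<\delta\le1$ and $t\in\R$, let $\rho(x_1)=1/\cosh(\delta(x_1-t))$ and
$\|g\|_\rho^2=\int\rho|g|^2$. We have $|\rho^{(k)}|\le C\delta^k\rho$ for
$k\le4$. Let $Y$ be the space of $f\in H^2_{loc}(\R^2)$ that vanish outside the
strip $\{-\eps<x_2<1+\eps\}$ and have $\|\na^2f\|_\rho<\infty$. It does not
depend on $t$. Poincar\'e's inequality on vertical lines gives
\begin{equation}\label{poincare}
\|f\|_\rho\le C\|\na f\|_\rho,\qquad \|\na f\|_\rho\le C\|\na^2f\|_\rho ,
\qquad f\in Y.
\end{equation}
On the cells $S_k=(k,k+1)\times(-1,2)$, Ladyzhenskaya's inequality
$\|g\|_{L^4}^2\le C\|g\|_{L^2}\|g\|_{H^1}$ and Poincar\'e's inequality give
\begin{equation}\label{lady}
\|f\|^2_{L^4(S_k)}+\|\na f\|_{L^4(S_k)}^2
\le C\|\na f\|_{L^2(S_k)}\|\na^2f\|_{L^2(S_k)}\le C\|\na^2f\|_{L^2(S_k)}^2 .
\end{equation}
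Recall that $m=(x_2+\eps)(1+\eps-x_2)$.

\begin{lemma}\label{lem:id}
There is $\delta_0>0$ such that, for $\delta\le\delta_0$ and $f\in Y$,
\begin{align}
\int\na^2f:\na^2(\rho f)&\ge\tfrac12\|\na^2f\|_\rho^2,\label{coer1}\\
\int\na^2f:\na^2(\rho mf)&\ge\int\rho\,\bigl(m|\na^2f|^2+|\na f|^2\bigr).
\label{coer2}
\end{align}
\end{lemma}

\begin{proof}
By a cut-off in $x_1$ we may assume that $f$ has compact support. For a smooth
weight $W$,
\[
\na^2f:\na^2(Wf)=W|\na^2f|^2+\na W\cdot\na|\na f|^2
+\na^2W:\bigl(\tfrac12\na^2(f^2)-\na f\otimes\na f\bigr).
\]
Integrating by parts, we get
\begin{equation}\label{identity}
\int\na^2f:\na^2(Wf)=\int W|\na^2f|^2-\Delta W\,|\na f|^2
-\na^2W:\na f\otimes\na f+\tfrac12(\Delta^2W)f^2 .
\end{equation}
If $W=\rho$, then $\na^2W$ and $\Delta^2W$ are $O(\delta\rho)$. If $W=\rho m$,
then $\na^2W=-2\rho\,e_2\otimes e_2+O(\delta\rho)$ and $\Delta^2W=O(\delta\rho)$
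in the strip. In both cases \eqref{poincare} absorbs the $O(\delta\rho)$ terms.
\end{proof}

Except in the uniqueness proof, we take $\delta=\delta_0$. We set
$\|g\|_\ul=\sup_t\|g\|_\rho$. For $g$ supported in $\R\times(-1,2)$, this norm is
equivalent to $\sup_k\|g\|_{L^2(S_k)}$.

\subsection{Well-posedness}

We prove Theorem~\ref{th:wp}. Let $X$ be the closed subspace of those $f\in Y$
that vanish outside $\Omega^\eps$. The space $C_c^\infty(\Omega^\eps)$ is dense
in $X$: cut off in $x_1$, contract vertically towards $x_2=1/2$, and mollify.
Hence, when $f\in X$ and $\|F\|_\rho<\infty$, the equation
\begin{equation}\label{linear}
\int\na^2f:\na^2\varphi=\int F:\na^2\varphi
\qquad\text{for all }\varphi\in C_c^\infty(\Omega^\eps)
\end{equation}
is equivalent to the same identity for all $\varphi=\rho g$ with $g\in X$.

\paragraph{Existence.}
By \eqref{poincare} and \eqref{coer1}, the form
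$(f,g)\mapsto\int\na^2f:\na^2(\rho g)$ is bounded and coercive on $X$. By the
Lax--Milgram lemma, \eqref{linear} has a unique solution $f=\mathcal SF\in X$,
and $\|\na^2f\|_\rho\le C\|F\|_\rho$. As neither $X$ nor \eqref{linear} depends
on $t$, we get $\|\na^2\mathcal SF\|_\ul\le C\|F\|_\ul$. In particular
$\|\na^2\mathcal SG\|_\ul\le C_0\sqrt\eps$ for an absolute constant $C_0$. By
\eqref{lady},
\[
\|N(f)-N(g)\|_\ul\le C\bigl(1+\|\na^2f\|_\ul+\|\na^2g\|_\ul\bigr)
\|\na^2(f-g)\|_\ul .
\]
For small $\lambda_0$, the map $f\mapsto\mathcal S(G+\lambda N(f))$ is therefore
$\frac12$-Lipschitz on the ball $\|\na^2f\|_\ul\le2C_0\sqrt\eps$ of $X$. It maps
this ball into itself because $N(0)=0$. Its fixed point solves \eqref{eq}, and
\begin{equation}\label{energy}
\|\na^2\theta\|_\ul\le C\sqrt\eps .
\end{equation}

\paragraph{Uniqueness.}
Let $\theta+f$ correspond to another solution in $B_2$, and set
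\[
d_k=\int_{S_k}|\na^2f|^2,\qquad D(\delta)=\sum_{k\in\Z}e^{-\delta|k|}d_k .
\]
The definition of $B_2$ gives $D(\delta)=O(\delta^{-1})$ as $\delta\to0$. For
$t=0$, $D(\delta)$ is comparable to $\|\na^2f\|_\rho^2$, uniformly in
$\delta\le\delta_0$. Test the difference of the two equations with $\rho f$.
Since
\[
|N(\theta+f)-N(\theta)-Q(\na f)|\le C(1+|\na\theta|)|\na f|,
\]
the bounds \eqref{coer1}, \eqref{lady} and \eqref{energy} give
\[
cD(\delta)\le C\lambda D(\delta)+\lambda\Bigl|\int Q(\na f):\na^2(\rho f)\Bigr| .
\]
Now $Q(\na f):\na^2f=\frac12\dv(|\na f|^2\na^\perp f)$. After an integration by
parts, every term of the last integral contains $\rho'$ or $\rho''$. For small
$\lambda_0$ we obtain
\[
D(\delta)\le C\delta\int\rho\,|\na f|^2(|\na f|+|f|)
\le C\delta\sum_ke^{-\delta|k|}d_k^{3/2}\le C\delta\,D(2\delta/3)^{3/2}.
\]
This improves $D(\delta)=O(\delta^{-1})$ to $O(\delta^{-1/2})$, and then to
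$O(\delta^{1/4})$. But $D(\delta)$ increases to $\int|\na^2f|^2$ as
$\delta\downarrow0$. Hence $f=0$.

\paragraph{Measurability.}
Let $\omega_n\to\omega$ in $P$. By \eqref{energy} and Rellich's theorem, every
subsequence of $\theta(\omega_n)$ has a further subsequence that converges
weakly in $H^2_{loc}$ and strongly in $H^1_{loc}$. The limit vanishes outside
$\Omega^\eps(\omega)$ and satisfies \eqref{energy}. It solves \eqref{eq}, because
a compact subset of $\Omega^\eps(\omega)$ lies in $\Omega^\eps(\omega_n)$ for
large $n$. By uniqueness it equals $\theta(\omega)$. Thus
$\omega\mapsto\theta(\omega)$ is weakly continuous with values in $H^2$ of any
ball. A weakly measurable map into a separable Hilbert space is measurable, so
Theorem~\ref{th:wp} is proved. \qed

\subsection{From the energy norm to the $L^2$ norm}

The next lemma is the key step for both wall laws. The equation is only required
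in the flat channel.

\begin{lemma}\label{gain}
Let $f\in Y$ and $\|F\|_\rho<\infty$. Suppose that
\begin{equation}\label{flat}
\int\na^2f:\na^2\varphi=\int(\lambda A\na f+F):\na^2\varphi
\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
If $\lambda_0$ is small enough, then
$\|\na f\|_\rho\le C\sqrt\eps\,\|\na^2f\|_\rho+C\|F\|_\rho$.
\end{lemma}

\begin{proof}
Choose $\zeta=\zeta(x_2)\in C_c^\infty(0,1)$, equal to $1$ on $[\eps,1-\eps]$,
with $|\zeta^{(k)}|\le C\eps^{-k}$ for $k\le2$. By density we may test
\eqref{flat} with
\[
\varphi=\zeta\rho mf=\rho mf-r,\qquad r=(1-\zeta)\rho mf .
\]
The function $r$ is supported in $\Gamma=\{|x_2|\le\eps\}\cup\{|x_2-1|\le\eps\}$,
where the $k$-th derivative of $(1-\zeta)m$ is $O(\eps^{1-k})$. Since $f$ and
$\na f$ vanish on the outer sides of $\Gamma$, Poincar\'e's inequality gives
\[
\eps^{-2}\|\one_\Gamma f\|_\rho+\eps^{-1}\|\one_\Gamma\na f\|_\rho
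\le C\|\na^2f\|_\rho ,
\qquad\text{whence}\qquad
\|\rho^{-1}\na^2r\|_\rho\le C\eps\|\na^2f\|_\rho .
\]
Let $J^2$ be the right-hand side of \eqref{coer2}, and
$\tilde F=\lambda A\na f+F$. As $0\le m\le1$ in the strip, \eqref{poincare} gives
$\|\rho^{-1}\na^2(\rho mf)\|_\rho\le CJ$. By \eqref{coer2} and \eqref{flat},
\begin{align*}
J^2&\le\int\tilde F:\na^2(\rho mf)+\int(\na^2f-\tilde F):\na^2r\\
&\le C\|\tilde F\|_\rho\,J
+C\eps\bigl(\|\na^2f\|_\rho+\|\tilde F\|_\rho\bigr)\|\na^2f\|_\rho .
\end{align*}
Hence $\|\na f\|_\rho\le J\le C\|\tilde F\|_\rho+C\sqrt\eps\|\na^2f\|_\rho$.
Finally, $\|\tilde F\|_\rho\le C\lambda\|\na f\|_\rho+\|F\|_\rho$, and the term
with $\lambda$ is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dir}]
Since $G=0$ in $\Omega$, the function $\theta$ satisfies \eqref{flat} with
$F=\lambda Q(\na\theta)$. By \eqref{lady} and \eqref{energy},
$\|F\|_\ul\le C\eps$. Lemma~\ref{gain}, followed by a second use of \eqref{lady},
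yields
\begin{equation}\label{L2}
\|\na\theta\|_\ul\le C\eps,\qquad \|Q(\na\theta)\|_\ul\le C\eps^{3/2}.
\end{equation}
Also $|\na\theta(x_1,j)|^2\le\eps\int|\na^2\theta|^2dx_2$ for $j=0,1$. As
$u^\eps-u^0=\phi\na^\perp\theta$, the theorem follows from \eqref{energy} and
\eqref{L2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The boundary layer}\label{sec:bl}

\subsection{Stationary fields}

A measurable field $g(\omega,x)$ is \emph{$s$-stationary} if, for every $h$,
$g(\tau_h\omega,x)=g(\omega,x+she_1)$ almost everywhere. We use $s=\eps$ in the
variable $x$, and $s=1$ in the stretched variable $y$. By uniqueness, $\theta$ is
$\eps$-stationary. For stationary $g$, set
\[
\langle g\rangle=\E\int_{0<x_1<1}g\,dx,\qquad \|g\|_*^2=\langle|g|^2\rangle .
\]
If $\langle|g|\rangle<\infty$, then $\E\int g\,dx_2$ does not depend on $x_1$, so
\begin{equation}\label{stat}
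\E\int\kappa(x_1)\,g\,dx=\langle g\rangle\int_\R\kappa ,\qquad\kappa\in L^1(\R).
\end{equation}
In particular $\E\|g\|_\rho^2$ is a fixed multiple of $\|g\|_*^2$. Note also that
$\|g(\cdot/\eps)\|_*=\sqrt\eps\,\|g\|_*$.

Horizontal translations form a strongly continuous unitary group on the Hilbert
space of $s$-stationary fields with $\|g\|_*<\infty$. Let
\[
M_Lg(\omega,x)=\frac1L\int_0^Lg(\omega,x+he_1)\,dh,
\]
and let $\bar g$ be the orthogonal projection of $g$ onto the fields that do not
depend on $x_1$. Both operations are contractions, and
\begin{equation}\label{ergodic}
\|g-M_Lg\|_*\le L\|\pa_1g\|_*,\qquad\lim_{L\to\infty}\|M_Lg-\bar g\|_*=0 .
\end{equation}
The limit is von Neumann's mean ergodic theorem. If $\|g\|_*$ is finite only on
horizontal strips, we define $\bar g$ strip by strip. By \eqref{ergodic}, the bar
commutes with derivatives, and with multiplication by bounded functions of $x_2$
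or by bounded shift-invariant random variables.

\subsection{The slip lengths}\label{sec:alpha}

We treat the lower wall and omit the index $l$. Replacing $\omega_l$ by
$\omega_u$ defines $H_u$, $\Psi_u$, $\alpha_u$ and $\beta_u$.

We use Hardy's inequality: if $g(0)=0$ and $p>1$, then
\begin{equation}\label{hardy}
\int_0^\infty g^2\,t^{-p}\,dt\le\frac4{(p-1)^2}\int_0^\infty(g')^2\,t^{2-p}\,dt .
\end{equation}
Let $\Phi$ be $1$-stationary, almost surely in $H^2_{loc}$, and zero for
$y_2<-1$, with $\|\na^2\Phi\|_*<\infty$. Taking $p=2$ and $p=4$ gives
\begin{equation}\label{hardy2}
\|(1+y_2)^{-2}\Phi\|_*+\|(1+y_2)^{-1}\na\Phi\|_*\le C\|\na^2\Phi\|_* .
\end{equation}
Let $\chi(t)=\max(1-t,0)^2$. Since $\eps(1+y_2)\le2$ on the support of
$\chi(\eps y_2)$, the bound \eqref{hardy2} and dominated convergence show that
\begin{equation}\label{cut}
\bigl\|\na^2\bigl(\chi(\eps y_2)\Phi-\Phi\bigr)\bigr\|_*\to0
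\qquad\text{as }\eps\to0 .
\end{equation}

Let $H$ be the space of all such $\Phi$ that vanish for $y_2<-\omega_l(y_1)$. By
\eqref{hardy2}, it is a Hilbert space for the norm $\|\na^2\Phi\|_*$. The Riesz
theorem gives a unique $\Psi\in H$ such that
\begin{equation}\label{riesz}
\langle\na^2\Psi:\na^2\Phi\rangle=\langle\one_{(-1,0)}(y_2)\,\pa_2^2\Phi\rangle
\qquad\text{for all }\Phi\in H .
\end{equation}
We define the shift-invariant, square integrable random variables
\[
\alpha=\bar\Psi'(0)=\int_{-1}^0\bar\Psi''dy_2,\qquad\beta=\bar\Psi(0).
\]

\begin{lemma}\label{lem:alpha}
Almost surely, $\bar\Psi=\alpha y_2+\beta$ for $y_2>0$, and $0\le\alpha\le1$.
\end{lemma}

\begin{proof}
Let $\Phi=\Phi(\omega,y_2)$ vanish for $y_2\le0$ and satisfy
$\Phi''=\one_{y_2>0}\bar\Psi''$. Then $\Phi\in H$, and \eqref{riesz} reads
$\|\one_{y_2>0}\bar\Psi''\|_*^2=0$. This proves the first claim. Next let
$Z=\{\alpha^2>\alpha\}$, an invariant event. Taking $\Phi=\one_Z\Psi$, we find
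\[
\E[\one_Z\alpha^2]\le\|\one_Z\bar\Psi''\|_*^2\le\|\one_Z\na^2\Psi\|_*^2
=\langle\one_Z\one_{(-1,0)}(y_2)\,\pa_2^2\Psi\rangle=\E[\one_Z\alpha].
\]
Hence $\pi(Z)=0$.
\end{proof}

\subsection{Comparison with the usual definition}

This subsection proves Proposition~\ref{prop:same}. It is not used in
Section~\ref{sec:nav}. The upper wall follows from the lower one by reflection.

The profile $U_l$ of \cite[\S4.2]{BG} is defined as follows. Take the smooth
stationary vector fields with bounded derivatives that are supported in a band
$\{\eta<y_2+\omega_l(y_1)<1/\eta\}$, and complete this space for the norm
$\|\na z\|_*$. Then $U_l$ is the divergence-free element of the completion such
that\footnote{The formula in \cite{BG} carries a factor $\nu$ on the left. It must
be omitted to agree with the jump condition stated there: $U_l$ cancels the jump
$6\phi$ of $\pa_2u_1^0$, which does not involve $\nu$.}
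\[
\langle\na U_l:\na z\rangle=6\phi\,\E\int_0^1z_1(y_1,0)\,dy_1
\]
for every divergence-free element $z$. The completion consists of all stationary
$z$ that vanish below the wall and have $\|\na z\|_*<\infty$. Indeed, such a $z$
is approximated by cutting it off at large $y_2$ (using \eqref{hardy}),
truncating its values, translating it upward, and mollifying. So the
divergence-free elements are the $\na^\perp\Phi$ with $\Phi\in H$, and
\eqref{riesz} shows that $U_l=6\phi\na^\perp\Psi$.

In \cite[\S4.3]{BG}, $U_l^\infty$ is introduced as the horizontal mean of $U_l$
on $y_2=0$, which is $6\phi\alpha e_1$ by the definition of $\alpha$. For
completeness, we check that this is also the limit at infinity. Let
$n_g(y_2)=\E\int_0^1|\na g(y_1,y_2)|^2dy_1$. By Lemma~\ref{lem:alpha}, we must
show that $n_{\Psi-\bar\Psi}(y_2)\to0$. Split $\Psi-\bar\Psi=g+f$, with
$g=\Psi-M_L\Psi$ and $f=M_L\Psi-\bar\Psi$. For fixed $L$, both $\|\na g\|_*$ and
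$\|\na^2g\|_*$ are finite, so $n_g(y_2)\to0$ by the trace inequality on bands of
unit height. Since $\|\na^2f\|_*\to0$ as $L\to\infty$, it suffices to prove
\begin{equation}\label{sup}
\sup_{y_2\ge1}n_f(y_2)\le C\|\na^2f\|_*^2 .
\end{equation}
Let $t=1+y_2$, $T\ge2$ and $W=Tt/(T+t)$. By \eqref{riesz},
$\langle\na^2f:\na^2\Phi\rangle=0$ for all $\Phi\in H$ that vanish for $y_2<0$.
Take $\Phi=\zeta Wf$, where $\zeta(y_2)$ is a fixed smooth function equal to $0$
for $y_2<0$ and to $1$ for $y_2>1$. Since $W,W',W''$ are bounded on $0<t<2$
uniformly in $T$, we get
$\langle\na^2f:\na^2(Wf)\rangle\le C\|\na^2f\|_*^2$. Identity \eqref{identity}
carries over to $f$ and $W$, with $\langle\cdot\rangle$ in place of the integral:
apply it with the weight $\rho W$ to the truncations in \eqref{cut}, use
\eqref{stat}, and pass to the limit by \eqref{hardy2}. Therefore
\[
\Bigl\langle W|\na^2f|^2+\frac{2T^2}{(T+t)^3}\bigl(|\na f|^2+|\pa_2f|^2\bigr)
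-\frac{12T^2}{(T+t)^5}f^2\Bigr\rangle\le C\|\na^2f\|_*^2 .
\]
By \eqref{hardy} with $p=5$, in the variable $T+t$, the negative term is at most
$3T^2\langle(T+t)^{-3}|\pa_2f|^2\rangle$ in size. The left-hand side thus
controls $\langle\one_{T<t<2T}(T|\na^2f|^2+T^{-1}|\na f|^2)\rangle$, which
controls $n_f(T-1)$ by the trace inequality. This proves \eqref{sup}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Navier wall law}\label{sec:nav}

\subsection{Approximation in the energy norm}

Define the $\eps$-stationary functions
\begin{gather*}
b_l=6\eps^2\,\Psi_l\Bigl(\frac{x_1}\eps,\frac{x_2}\eps\Bigr),\qquad
b_u=-6\eps^2\,\Psi_u\Bigl(\frac{x_1}\eps,\frac{1-x_2}\eps\Bigr),\\
b=b_l+b_u,\qquad a=\chi(x_2)\,b_l+\chi(1-x_2)\,b_u .
\end{gather*}
The function $a$ vanishes outside $\Omega^\eps$.

\begin{lemma}\label{lem:cea}
As $\eps\to0$, $\ \|\na^2(a-b)\|_*+\|\na^2(\theta-b)\|_*=o(\sqrt\eps)$.
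\end{lemma}

\begin{proof}
The bound on $a-b$ is \eqref{cut} after rescaling. Let $\varphi=\theta-a$. Almost
surely $\varphi\in X$, so we may test \eqref{eq} with $\rho\varphi$. Take
expectations. By \eqref{stat}, the terms containing $\rho'$ or $\rho''$ disappear,
since these functions have zero integral. We are left with
\[
\langle\na^2\theta:\na^2\varphi\rangle
=\bigl\langle(G+\lambda N(\theta)):\na^2\varphi\bigr\rangle .
\]
The functions $\varphi(\eps y)$ and $\varphi(\eps y_1,1-\eps y_2)$ belong to
$H_l$ and $H_u$ respectively. Hence \eqref{riesz} gives
\[
\langle\na^2b:\na^2\varphi\rangle=\langle G_0:\na^2\varphi\rangle,\qquad
G_0=6\bigl(\one_{(-\eps,0)}-\one_{(1,1+\eps)}\bigr)(x_2)\;e_2\otimes e_2 .
\]
We have $\|G-G_0\|_*\le C\eps^{3/2}$, and $\|N(\theta)\|_*\le C\eps$ by
\eqref{L2}. Subtracting the two identities,
\[
\|\na^2\varphi\|_*^2
=\langle\na^2(\theta-b):\na^2\varphi\rangle+\langle\na^2(b-a):\na^2\varphi\rangle
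\le\bigl(C\eps+o(\sqrt\eps)\bigr)\|\na^2\varphi\|_* .
\]
As $\theta-b=\varphi+(a-b)$, the lemma follows.
\end{proof}

\subsection{The effective flow}

We now prove Theorem~\ref{th:nav}. By Lemma~\ref{lem:alpha} and the choice of
$\chi$, the function $\bar a$ is a cubic polynomial in $\Omega$:
\begin{equation}\label{abar}
\bar a=6\eps\bigl(\alpha_l\,x_2(1-x_2)^2-\alpha_u\,x_2^2(1-x_2)\bigr)
+6\eps^2\bigl(\beta_l(1-x_2)^2-\beta_u\,x_2^2\bigr).
\end{equation}
Let $L=\eps^{3/4}$ and
\[
f=M_L\theta-\bar a .
\]
Then $f$ vanishes outside $\{-\eps<x_2<1+\eps\}$, and
\[
\na^2f=M_L\na^2(\theta-b)+\bigl(M_L\na^2b-\overline{\na^2b}\bigr)
+\overline{\na^2(b-a)} .
\]
The first and last terms are $o(\sqrt\eps)$ in $\|\cdot\|_*$, by
Lemma~\ref{lem:cea}. The norm of the middle term is at most
\[
6\sqrt\eps\sum_{i\in\{l,u\}}
\bigl\|M_{L/\eps}\na^2\Psi_i-\overline{\na^2\Psi_i}\bigr\|_* ,
\]
which is $o(\sqrt\eps)$ by \eqref{ergodic}, because $L/\eps\to\infty$. Thus
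$\|\na^2f\|_*=o(\sqrt\eps)$, and $f\in Y$ almost surely.

Equation \eqref{flat} is invariant under horizontal translations, so $M_L\theta$
satisfies it with $F=\lambda M_LQ(\na\theta)$. By \eqref{abar} and \eqref{shear},
$\bar a$ satisfies it with $F=0$. Apply Lemma~\ref{gain} to their difference $f$,
square, and take expectations. With \eqref{L2}, we obtain
\[
\|\na f\|_*\le C\sqrt\eps\,\|\na^2f\|_*+C\|Q(\na\theta)\|_*=o(\eps).
\]
Averaging changes $\theta$ very little: by \eqref{ergodic} and \eqref{energy},
$\|\na(\theta-M_L\theta)\|_*\le CL\sqrt\eps=C\eps^{5/4}$. Hence
\begin{equation}\label{final}
\|\na(\theta-\bar a)\|_*=o(\eps).
\end{equation}

It remains to compare $\bar a$ with the Navier flow. The parallel solutions in
$\Omega$ with flux $\phi$ have a quadratic profile. They are the fields
$\phi\na^\perp(\psi^0+\sigma)$ with
\[
\sigma=c_l\,x_2(1-x_2)^2-c_u\,x_2^2(1-x_2),\qquad c_l,c_u\in\R .
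\]
Conditions \eqref{navier} read
\[
c_l=\eps\alpha_l(6-4c_l-2c_u),\qquad c_u=\eps\alpha_u(6-2c_l-4c_u).
\]
Since $0\le\alpha_l,\alpha_u\le1$, this linear system has determinant at least
$1$. Its unique solution satisfies $c_l=6\eps\alpha_l+O(\eps^2)$ and
$c_u=6\eps\alpha_u+O(\eps^2)$, uniformly in $\omega$. Comparing with
\eqref{abar}, and recalling that $\beta_l,\beta_u\in L^2(P)$, we get
$\|\one_\Omega\na(\bar a-\sigma)\|_*=O(\eps^2)$. Finally,
$u^\eps-v^\eps=\phi\na^\perp(\theta-\sigma)$ in $\Omega$. By \eqref{stat} and
\eqref{final}, for every $R>0$,
\[
\frac1R\,\E\int_{\Omega\cap\{|x_1|<R\}}|u^\eps-v^\eps|^2
=2\phi^2\,\|\one_\Omega\na(\theta-\sigma)\|_*^2=o(\eps^2).
\]
The middle expression does not depend on $R$, so Theorem~\ref{th:nav} is
proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{APV} Y.~Achdou, O.~Pironneau and F.~Valentin.
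Effective boundary conditions for laminar flows over periodic rough boundaries.
\emph{J. Comput. Phys.} 147 (1998), 187--218.

\bibitem{AZ} P.~Anthony and S.~Zelik.
Infinite-energy solutions for the Navier--Stokes equations in a strip revisited.
arXiv:1311.3128.

\bibitem{BG} A.~Basson and D.~G\'erard-Varet.
Wall laws for fluid flows at a boundary with random roughness.
\emph{Comm. Pure Appl. Math.} 61 (2008), 941--987. arXiv:math/0606768.

\bibitem{DG} A.-L.~Dalibard and D.~G\'erard-Varet.
Effective boundary condition at a rough surface starting from a slip condition.
\emph{J. Differential Equations} 251 (2011), 3450--3487.

\bibitem{GV} D.~G\'erard-Varet.
The Navier wall law at a boundary with random roughness.
\emph{Comm. Math. Phys.} 286 (2009), 81--110.

\bibitem{GM} D.~G\'erard-Varet and N.~Masmoudi.
Relevance of the slip condition for fluid flows near an irregular boundary.
\emph{Comm. Math. Phys.} 295 (2010), 99--137.

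\bibitem{HLZ} M.~Higaki, Y.~Lu and J.~Zhuge.
Wall laws for viscous flows in 3D randomly rough pipes: optimal convergence rates
and stochastic integrability. arXiv:2411.11653.

\bibitem{JM} W.~J\"ager and A.~Mikeli\'c.
On the roughness-induced effective boundary conditions for an incompressible
viscous flow. \emph{J. Differential Equations} 170 (2001), 96--122.

\bibitem{LS} O.~A.~Ladyzhenskaya and V.~A.~Solonnikov.
Determination of solutions of boundary value problems for stationary Stokes and
Navier--Stokes equations having an unbounded Dirichlet integral.
\emph{J. Soviet Math.} 21 (1983), 728--761.

\bibitem{MM} S.~Mayboroda and V.~Maz'ya.
Boundedness of the gradient of a solution and Wiener test of order one for the
biharmonic equation. \emph{Invent. Math.} 175 (2009), 287--334.

\bibitem{Mi} C.~Miranda.
Formule di maggiorazione e teorema di esistenza per le funzioni biarmoniche di
due variabili. \emph{Giorn. Mat. Battaglini} 78 (1948), 97--118.

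\end{thebibliography}

\end{document}
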